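\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prob}[lem]{Problem}
\newcommand{\abs}{\operatorname{abs}}
\newcommand{\val}{\operatorname{val}}
\title{A generalization of the Noel-West-Wu-Zhu bound to signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\chi(\Sigma)$, $\chi^*(\Sigma)$ and $\chi_l(\Sigma)$ be the chromatic number, the zero-free chromatic number and the list chromatic number of a signed graph $\Sigma$ on $n$ vertices, where lists may contain the color $0$. We prove that
$\chi_l(\Sigma)\le\max\{\chi(\Sigma),\lceil(2n+\chi^*(\Sigma)-3)/3\rceil\}$.
In particular, $\chi_l(\Sigma)=\chi(\Sigma)$ whenever $n\le\chi(\Sigma)+1$. This confirms a conjecture of Wang and Qian, and the condition on $n$ is best possible for every $\chi(\Sigma)\ge2$. For $\chi^*(\Sigma)=2k$, the bound is attained whenever $k<n\le3k$ and $n-k$ is even. It implies the theorems of Noel-Reed-Wu, Noel-West-Wu-Zhu and Wang-Qian.
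\end{abstract}

\section{Introduction}
The list chromatic number $\chi_l(G)$ of a graph can be much larger than its chromatic number $\chi(G)$, but not when $G$ has few vertices. When the two are equal, $G$ is said to be \emph{chromatic-choosable}. Noel, Reed and Wu proved the following conjecture of Ohba \cite{Ohba2002}.
\begin{thm}\cite{NRW}\label{NRW}
Every graph $G$ on at most $2\chi(G)+1$ vertices is chromatic-choosable.
\end{thm}
It was then extended to graphs of any order by Noel, West, Wu and Zhu.
\begin{thm}\cite{NWWZ}\label{NWWZ}
Every graph $G$ on $n$ vertices satisfies $\chi_l(G)\le\max\{\chi(G),\lceil(n+\chi(G)-1)/3\rceil\}$.
\end{thm}
This paper treats the same question for signed graphs.

A \emph{signed graph} $\Sigma$ is a loopless graph in which each edge $e$ has a sign $\sigma(e)\in\{+1,-1\}$. Parallel edges of opposite signs are permitted. Following Zaslavsky \cite{Zas}, a map $f\colon V(\Sigma)\to\mathbb Z$ is a \emph{proper coloring} if $f(u)\ne\sigma(e)f(v)$ for every edge $e=uv$. Put $M_{2k}=\{\pm1,\dots,\pm k\}$ and $M_{2k+1}=M_{2k}\cup\{0\}$. The \emph{chromatic number} $\chi(\Sigma)$ \cite{MRS} is the least $r\ge 1$ for which $\Sigma$ has a proper coloring from $M_r$, and the \emph{zero-free chromatic number} $\chi^*(\Sigma)$ is the least even such $r$. The color $0$ can always be replaced by a new color, so $\chi^*(\Sigma)=2\lceil\chi(\Sigma)/2\rceil$.

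Given lists $L(v)\subseteq\mathbb Z$, an \emph{$L$-coloring} is a proper coloring that colors each vertex from its list. We call $\Sigma$ \emph{$\ell$-choosable} if it has an $L$-coloring whenever all lists have size at least $\ell$. The least such $\ell$ is the \emph{list chromatic number} $\chi_l(\Sigma)$ \cite{JKS,SS}. Allowing only even $\ell$ and only lists without $0$ gives the parameter $\chi_l^*(\Sigma)$, for which Wang and Qian proved the following.
\begin{thm}\cite{WQ}\label{WQ}
Every signed graph $\Sigma$ on at most $\chi^*(\Sigma)+1$ vertices satisfies $\chi^*_l(\Sigma)=\chi^*(\Sigma)$.
\end{thm}
They conjectured \cite[Conjecture 3.1]{WQ} that the same holds for $\chi$ and $\chi_l$. We know of no later progress on this conjecture. Our main result proves it and gives a bound for signed graphs of every order.
\begin{thm}\label{main}
Every signed graph $\Sigma$ on $n$ vertices satisfies
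$$\chi_l(\Sigma)\le\max\left\{\chi(\Sigma),\left\lceil\frac{2n+\chi^*(\Sigma)-3}{3}\right\rceil\right\}.$$
\end{thm}
\begin{cor}\label{conj}
If $|V(\Sigma)|\le\chi(\Sigma)+1$, then $\chi_l(\Sigma)=\chi(\Sigma)$.
\end{cor}
\begin{proof}
Here $2n+\chi^*(\Sigma)-3\le3\chi(\Sigma)$, since $\chi^*(\Sigma)\le\chi(\Sigma)+1$.
\end{proof}
The sharpness of both statements is discussed in Section 3.

The \emph{complete expansion} \cite{WQ} of a graph $G$ has the edges of $G$ as its positive edges, and has a negative edge between every two vertices.
\begin{cor}
Theorem \ref{main} implies Theorems \ref{NRW}, \ref{NWWZ} and \ref{WQ}.
\end{cor}
\begin{proof}
If $\chi^*(\Sigma)=2k$, then Theorem \ref{main} gives $\chi_l^*(\Sigma)\le2\max\{k,\lceil(n+k-1)/3\rceil\}$, which contains Theorem \ref{WQ}. The complete expansion $\Sigma$ of $G$ satisfies $\chi^*(\Sigma)=2\chi(G)$ and $\chi_l^*(\Sigma)\ge2\chi_l(G)$ \cite[Lemma 1.3]{WQ}. This gives Theorem \ref{NWWZ}, and with it Theorem \ref{NRW}.
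\end{proof}

The \emph{value} of a color $a$ is $|a|$. For $Z\subseteq\mathbb Z$, let $\abs(Z)$ be the set of values of its elements and let $Z^\pm=Z\cup(-Z)$. Suppose that $\Sigma$ is the complete expansion of a complete multipartite graph. We then speak of the \emph{parts} of $\Sigma$. A part of size $j$ is a \emph{$j$-part}, and the vertex of a $1$-part is a \emph{singleton}. A coloring of $\Sigma$ is proper exactly when any two vertices with colors of equal value lie in one part and have the same nonzero color.

\begin{lem}\label{pairs}
Let $\Sigma$ be the complete expansion of a complete $k$-partite graph with parts of size at most two. Let $Q$ be a part, and let all lists of $L$ have size at least $2k-1$.

\textup{(a)} If $|Q|=1$, or if $Q=\{u,v\}$ and $|L(u)|+|L(v)|\ge4k-1$, then $\Sigma$ is $L$-colorable.

\textup{(b)} If $Q=\{u,v\}$, then deleting the edge $uv$ makes $\Sigma$ $L$-colorable.
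\end{lem}
\begin{proof}
We use induction on $k$. If a part other than $Q$ can be colored using one value $c$, color it, delete $\pm c$ from all lists and apply induction. So we may assume that every other part is a pair with no common nonzero color. Each value accounts for at most two entries in the lists of such a pair, so these lists contain at least $2k-1$ values together. Also, each single list contains at least $k$ values.

If $Q$ can be colored using one value, do so. Hall's theorem then gives distinct new values for the other $2k-2$ vertices. Otherwise $Q$ is a pair whose lists contain at least $2k$ values together: in (a) by the count just made, and in (b) because the two lists share no value. Hall's theorem now gives distinct values for all $2k$ vertices.
\end{proof}

Theorem \ref{main} reduces to the following statement.
\begin{thm}\label{equmain}
Let $\Sigma$ be the complete expansion of a complete $k$-partite graph on $n$ vertices, and let $\ell$ be an integer with $\ell\ge2k-1$ and $3\ell\ge2n+2k-3$. Then $\Sigma$ is $\ell$-choosable, unless $\ell=2k-1$ and all parts have size two.
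\end{thm}
Indeed, let $\Sigma$ be any signed graph, let $\chi^*(\Sigma)=2k$, and let $\ell$ be the bound in Theorem \ref{main}. Take a proper coloring from $M_{\chi(\Sigma)}$. \emph{Switching} at a vertex negates its color, its list and the signs of its edges, and it does not affect colorability. After switching at all vertices with a negative color there are exactly $k$ color classes, and every edge inside a class is negative. So $\Sigma$ is a spanning subgraph of the complete expansion with these classes as parts, and Theorem \ref{equmain} applies. In its exceptional case we have $\chi(\Sigma)=2k-1$. The class of $0$ then spans no edge, and Lemma \ref{pairs}(b) applies.

\section{Proof of Theorem \ref{equmain}}
The proof uses only Hall's theorem. For $n\le2k+1$ we follow the strategy of Noel, Reed and Wu \cite{NRW}, which Wang and Qian \cite{WQ} adapted to zero-free lists of size $2k$. The color $0$ and lists of size $2k-1$ require a new argument, mainly in Lemma \ref{fewer}. For $n\ge2k+2$ we merge pairs of vertices as in \cite{Kie,NWWZ}, but we choose the pairs by a different rule.

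Let $\Sigma$ be a counterexample with $n$ minimum, and put $V=V(\Sigma)$. By Lemma \ref{pairs}(a), some part has at least three vertices. We may take $\ell=\max\{2k-1,\lceil(2n+2k-3)/3\rceil\}$. Let $\mathcal L$ be the set of list assignments $L$ with lists of size at least $\ell$ for which $\Sigma$ has no $L$-coloring. Minimality gives the following.
\begin{itemize}
\item[(M)] Let $\Sigma'$ be a proper induced subgraph with $n'$ vertices that meets at most $k'$ parts. If $\ell'\ge2k'-1$ and $3\ell'\ge2n'+2k'-3$, then $\Sigma'$ is $\ell'$-choosable, except possibly when $\ell'=2k'-1$ and $\Sigma'$ consists of $k'$ parts of size two.
\end{itemize}
Whenever we color some vertices and apply (M) to the rest, we first delete from the lists all colors whose value has been used.

\subsection{Properties of $\Sigma$ and $L\in\mathcal L$}
A \emph{class} is a nonempty subset $A$ of a part. Its list $L_A$ is $L(v)$ if $A=\{v\}$, and is $\bigcap_{v\in A}L(v)\setminus\{0\}$ if $|A|\ge2$. For a family $S$ of classes put $L(S)=\bigcup_{A\in S}L_A$ and $\val(S)=\abs(L(S))$. In this notation a set of vertices is read as a family of one-vertex classes. Let $C=\val(V)$ and $N=|C|$.

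If the classes of a partition of $V$ can be given distinct values from their lists, then $\Sigma$ is $L$-colorable. By Hall's theorem, every partition of $V$ into classes therefore has a \emph{deficient} subfamily, that is, a subfamily $S$ with $|\val(S)|<|S|$.

Let $h(S)=|L(S)|+1$ if $0\in L(S)$, and $h(S)=|L(S)|$ otherwise. Then $2|\val(S)|\ge h(S)$. For two vertices $x,y$ of one part, let $m_{xy}=|L_{xy}|$ be the number of their common nonzero colors. For $X\subseteq V$, let $\zeta(X)=1$ if $0$ is in every list of $X$, and $\zeta(X)=0$ otherwise. For $T=\{x,y,z\}$ inside one part, inclusion-exclusion gives
\begin{equation}\label{ie}
h(\{x,y\})\ge2\ell-m_{xy},\qquad h(T)\ge3\ell-(m_{xy}+m_{xz}+m_{yz})-\zeta(T).
\end{equation}

Part (c) of the next lemma is a form of the small pot lemma \cite{Kie,RS}.
\begin{lem}\label{basic}
Let $L\in\mathcal L$.

\textup{(a)} If $P$ is a part with $|P|\ge2$, then $L_P=\emptyset$. In particular, $|\val(P)|\ge\ell$ if $|P|=2$.

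\textup{(b)} No singleton has $0$ in its list.

\textup{(c)} For every nonempty $W\subseteq C$, more than $|W|$ vertices have a value of $W$ in their lists. In particular, $N\le n-1$.
\end{lem}
\begin{proof}
(a) Otherwise give $P$ one color and apply (M) with $(k',\ell')=(k-1,\ell-2)$. The exception would force $\ell=2k-1$, hence $n\le2k$, and then all parts would have size two. The second statement follows from (\ref{ie}).

(b) Otherwise color the singleton with $0$ and apply (M) with $(k-1,\ell-1)$.

(c) Take a minimal $W$ for which this fails, and let $X$ be the set of vertices having a value of $W$. By minimality $|X|=|W|$, and Hall's theorem matches $W$ onto $X$. Color $X$ accordingly. No other list is affected, so (M) applies with $(k,\ell)$. The exception does not occur, because $\ell=2k-1$ implies $n\le2k$.
\end{proof}

\subsection{Frequent values when $n\le2k+1$}
In this subsection and the next we assume $n\le2k+1$. If $n\le2k-1$, we can color a singleton and apply (M) with $(k-1,\ell-2)$. So $n\in\{2k,2k+1\}$ and $\ell=n-1$. Every list contains at least $k$ values.

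If $k=1$, then $n=3$ and $N\le2$. By (\ref{ie}), two vertices share a nonzero color $a$. The third has a color other than $-a$, so $\Sigma$ is $L$-colorable. Hence $k\ge2$.

Let $\xi$ be the number of singletons, let $b=k-\xi$, and let $\gamma=n-N\ge1$. For $c\in C$, let $\deg(c)$ be the number of pairs $(v,a)$ with $a\in L(v)$ and $|a|=c$.
\begin{defi}\textup{
A value $c\in C$ is \emph{rare} if there are an integer $\lambda\ge k$ and a set $X$ of singletons such that
$$c\notin\val(X),\quad|\val(X)|\le\lambda,\quad|X|\ge\xi-\gamma+1,\quad\deg(c)\le2(n-\lambda-1).$$
We call $(\lambda,X)$ a \emph{witness} for $c$. A value of $C$ that is not rare is \emph{frequent}.}
\end{defi}
This variant of the frequent colors of \cite{NRW} lets us combine two arguments of that paper in one proposition.
\begin{prop}\label{near}
Every $L$-coloring $g$ of $\Sigma-Y$, where $Y\subseteq V$, leaves fewer than $|Y|$ frequent values unused.
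\end{prop}
\begin{proof}
Suppose that $W$ is a set of $|Y|$ unused frequent values. Consider partitions $\mathcal A$ of $V$ into classes, together with injections $\varphi\colon\mathcal A\to C$, such that each $A\in\mathcal A$ satisfies either $\varphi(A)\in\abs(L_A)$, or $|A|=1$ and $\varphi(A)\in W$. The coloring $g$ provides such a pair $(\mathcal A,\varphi)$.

By Lemma \ref{basic}(c), there is an injection $\psi\colon C\to V$ with $c\in\abs(L(\psi(c)))$ for all $c$. Choose $(\mathcal A,\varphi)$ to maximize the number of $c$ for which the class containing $\psi(c)$ has label $c$. If some $c$ were not a label, we could increase this number by making $\{\psi(c)\}$ a class with label $c$. So $|\mathcal A|=N$, and at most $\gamma$ classes have more than one vertex.

Choose $S\subseteq\mathcal A$ to maximize $|S|-|\val(S)|$, and put $D=\val(S)$ and $\lambda=|D|$. Then $|S|\ge\lambda+1$, so some class of $S$ has a label $c\notin D$. This class is a single vertex and $c\in W$. In particular, $\lambda\ge k$. If $c\ne0$, then each of $c$ and $-c$ is missing from a list in every class of $S$, so $\deg(c)\le2(n-|S|)$. If $c=0$, then $\deg(c)\le n-|S|+\gamma\le2(n-|S|)$, as $|S|\le N$. Let $X$ be the set of singletons whose classes are in $S$. Since $(\lambda,X)$ is not a witness for $c$, at least $\gamma$ singletons lie outside $X$.

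By the choice of $S$ and Hall's theorem, the classes outside $S$ can be colored with distinct values outside $D$. Let $s\le\gamma$ be the number of classes of $S$ with more than one vertex, and color them according to $\varphi$. The remaining vertices have lists of size at least $\ell-2s$. They meet at most $k-\gamma\le k-s$ parts, and there are at most $n-2s-\gamma\le\ell-2s$ of them. So (M) applies with $(k-s,\ell-2s)$ and completes an $L$-coloring, a contradiction.
\end{proof}
\begin{cor}\label{zero}
The value $0$ is not frequent.
\end{cor}
\begin{proof}
Let $v$ lie in a smallest part. If $n=2k$, then $v$ is a singleton, and (M) applies to $\Sigma-v$ with $(k-1,\ell-1)$. If $n=2k+1$, then $\Sigma-v$ still has a part of size at least three, and (M) applies with $(k,\ell-1)$. So $\Sigma-v$ has an $L$-coloring avoiding $0$. Now use Proposition \ref{near}.
\end{proof}

\begin{lem}\label{fewer}
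For every $L\in\mathcal L$ there are fewer than $k$ frequent values.
\end{lem}
\begin{proof}
Suppose that $F$ is a set of $k$ frequent values. Then $0\notin F$. Call a partial $L$-coloring \emph{optimal} if it uses no value of $F$ and, subject to this, colors as many vertices as possible. By Proposition \ref{near}, it leaves $k+q$ vertices uncolored, where $q\ge1$.

A \emph{selection} for an optimal coloring $g$ is a family of sets $R_1,\dots,R_p$ of uncolored vertices, contained in distinct parts, with $|R_i|\ge2$ and $\sum_i(|R_i|-1)=q$. There are only $k$ parts. So selections exist, and every part with at least two uncolored vertices contains a member of some selection. Say that $c\in F$ \emph{covers} $R$ if $c\in\abs(L_R)$. The members of a selection cannot be covered by distinct values. Otherwise, coloring them would leave $k-p$ uncolored vertices and $k-p$ unused frequent values, contrary to Proposition \ref{near}.

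Let $R$ be a member of a selection, let $r=|R|$, and let $P$ be the part containing $R$. Write $x(a)$ for the number of lists of $R$ containing the color $a$, and $g_c$ for the number of vertices to which $g$ gives the value $c$. Any value outside $F$ could be moved to $R$, so optimality gives
\begin{equation}\label{opt}
x(a)\le g_{|a|}\quad(a\ne0,\ |a|\notin F),\qquad x(0)\le2g_0+r-2.
\end{equation}
The second inequality holds because $x(0)>0$ forces $g_0=1$. Using $n\ge2k$, we obtain
\begin{align*}
\sum_{a\in F^\pm}x(a)&\ge r(n-1)-2(n-k-q)-(r-2)\\
&\ge2k(r-1)+2(q-r+1).
\end{align*}
A value of $F$ contributes at most $2r$ to this sum, and at most $2(r-1)$ if it does not cover $R$. So at least $q-r+1\ge p-1$ values cover $R$. By Hall's theorem, all members of the selection are covered by exactly the same $p-1$ values, and all these estimates are equalities. Thus equality holds in (\ref{opt}), and
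\begin{equation}\label{exact}
x(c)=r-1\quad\text{for each $c\in F$ that does not cover $R$.}
\end{equation}
In particular, if $g$ uses $0$, then $0$ is in every list of $R$; and if $r\ge3$, then $g$ does use $0$. Moreover, $g$ uses no nonzero color $a$ on $P$, since then $x(a)\ge1$ and we could color one more vertex with $a$.

\medskip
\noindent\textbf{Claim.} $R=P$.

Suppose that $y\in P\setminus R$. Then $y$ is uncolored or has color $0$. For $u\in R$, replace $R$ by $(R\setminus\{u\})\cup\{y\}$, and move the color $0$ from $y$ to $u$ if $y$ has it. The result is again a selection for an optimal coloring. Since $p-1<k$, some $c\in F$ does not cover $R$. It does not cover the new set either: if $p=1$ no value does, and if $p\ge2$ the covering values are those of the unchanged members. By (\ref{exact}), the color $c$ is missing from exactly one list in every $r$-subset of $R\cup\{y\}$. This is impossible for $r\ge2$, which proves the claim.
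\medskip

By the claim and Lemma \ref{basic}(a), no value covers $R$, so $p=1$. Hence, for every optimal coloring, each part with at least two uncolored vertices is entirely uncolored and has size $q+1$.

If $q\ge2$, then $r\ge3$. So $g$ uses $0$, and we can move this color to a vertex of $P$. The new coloring is optimal, but $P$ has one colored vertex and $q\ge2$ uncolored ones, a contradiction.

If $q=1$, fix a part $Q$ with $|Q|\ge3$, and take an optimal $g$ that colors as few vertices of $Q$ as possible. At most one vertex of $Q$ is uncolored, so some $y\in Q$ has a color $a$. Let $P$ be an uncolored $2$-part. By equality in (\ref{opt}) and Lemma \ref{basic}(a), the color $a$ is in a list of $P$ and is used only on $y$. Moving $a$ from $y$ to $P$ contradicts the choice of $g$.
\end{proof}

\subsection{Counting frequent values when $n\le2k+1$}
Let $f$ be the number of frequent values. Rare values exist, since $f<k\le N$. Let $k+\beta$ be the least $\lambda$ occurring in a witness for a rare value.
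\begin{lem}\label{count}
For every $L\in\mathcal L$ we have $k\gamma+(N-f)\beta\le f(\xi+1)$.
\end{lem}
\begin{proof}
By Corollary \ref{zero} and Lemma \ref{basic}(a), each frequent value $c$ has $\deg(c)\le2(n-b)$. Counting all list entries gives
$$n(n-1)\le2f(n-b)+2(N-f)(n-k-1-\beta).$$
Since $n-b=(n-k-1)+(\xi+1)$, this says that
$$\tfrac12n(n-1)-N(n-k-1)+(N-f)\beta\le f(\xi+1).$$
The first two terms sum to $k\gamma$ if $n=2k+1$. If $n=2k$, they sum to $k+(k-1)\gamma$, which is at least $k\gamma$ because $N\ge k$.
\end{proof}
\begin{cor}\label{sing}
For every $L\in\mathcal L$ we have $\gamma\le\xi$, and each value in the lists of at least $\gamma$ singletons is frequent. Moreover, $\Sigma$ has no $2$-part.
\end{cor}
\begin{proof}
Lemmas \ref{fewer} and \ref{count} give $\gamma\le\xi$. A rare value is missing from the lists of at least $\xi-\gamma+1$ singletons, which gives the second statement. A $2$-part would force $\gamma=1$ by Lemma \ref{basic}(a). Then all values in the list of a singleton would be frequent, contrary to Lemma \ref{fewer}.
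\end{proof}
\begin{prop}\label{fb}
For every $L\in\mathcal L$ we have $f\le b-1$.
\end{prop}
\begin{proof}
Suppose that $F_0$ is a set of $b$ frequent values. As $k=b+\xi$, we can choose distinct values $c_z\in\abs(L(z))\setminus F_0$ for the singletons $z$. Let $F$ consist of $F_0$ and these values. Then $|F|=k$, and $0\notin F$ by Corollary \ref{zero} and Lemma \ref{basic}(b). Obtain $L'$ from $L$ by giving every singleton the list $F^\pm$. If $L'\in\mathcal L$, then Corollary \ref{sing} makes all of $F$ frequent for $L'$, contrary to Lemma \ref{fewer}. So $\Sigma$ has an $L'$-coloring.

Uncolor the singletons. At least $\xi$ values of $F$ are now unused. Whenever $c_z$ is unused, give $z$ a color of that value from $L(z)$. We obtain a partial $L$-coloring with at least as many unused values of $F_0$ as uncolored vertices. This contradicts Proposition \ref{near}.
\end{proof}

We can now finish the case $n\le2k+1$. There is no $2$-part, so $\xi+3b\le2k+1$, and hence $f\le b-1<k/2$. Also $N-f\ge(2k-\xi)-(b-1)>k$. Lemma \ref{count} therefore gives $k(\gamma+\beta)<k(\xi+1)/2$, that is, $\xi\ge2\gamma+2\beta$.

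Take a witness $(k+\beta,X)$, and let $f'$ be the number of frequent values in $\val(X)$. Each list of $X$ has at least $k-f'$ rare values, and each rare value is in at most $\gamma-1$ of these lists. Thus $|X|(k-f')\le(k+\beta-f')(\gamma-1)$, or equivalently
$$(|X|-\gamma+1)(k-f')\le\beta(\gamma-1).$$
But $|X|-\gamma+1\ge\xi-2\gamma+2>\beta$ and $k-f'\ge\xi+1>\gamma-1$, a contradiction.

\subsection{Upper bound on the sizes of parts when $n\ge2k+2$}
From now on $n\ge2k+2$, so $\ell\ge2k+1$. Fix $L\in\mathcal L$ with all lists of size exactly $\ell$.
\begin{lem}\label{twice}
\textup{(a)} No nonzero color is in three lists of one part.

\textup{(b)} If $0\in C$, then $3\ell=2n+2k-3$.
\end{lem}
\begin{proof}
(a) Suppose that $a\ne0$ is in three lists of a part $P$. Use $a$ on every vertex of $P$ that has it, and apply (M) with $(k,\ell-2)$. In the exceptional case, the two remaining vertices of $P$ have lost at most the color $-a$. Their lists have size at least $2k$, so Lemma \ref{pairs}(a) completes the coloring.

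(b) Otherwise color one vertex with $0$ and apply (M) with $(k,\ell-1)$.
\end{proof}
By (a), and considering separately whether $0\in L(X)$, any set $X$ of $j$ vertices in one part satisfies
\begin{equation}\label{jset}
4|\val(X)|\ge j(\ell-1)+\min\{j,4\}.
\end{equation}
\begin{lem}\label{four}
Every part has at most four vertices.
\end{lem}
\begin{proof}
Let $P$ be a largest part, and suppose that $p=|P|\ge5$. Note that $n\le pk$.

If $0\notin C$, then $p\ell\le4N\le4(n-1)$, so $p(2n+2k-3)\le12(n-1)$. This forces $p=5$ and $n\ge5k-1$, and hence $\ell\ge4k-1$. From $5\ell\le4N\le4(n-1)\le20k-4$ we get $n=5k$, $\ell=4k-1$ and $N=n-1$.

If $0\in C$, then $3(\ell-1)=2(n+k-3)$ and $p(\ell-1)\le4(N-1)\le4(n-2)$. So $3$ divides $n+k$, and $p(n+k-3)\le6(n-2)$. For $p\ge6$ the inequality forces $k=1$ and $n=p=6$, which violates the divisibility. So $p=5$, and $(n,\ell)$ is $(5k,4k-1)$ or $(5k-3,4k-3)$. In both cases $5(\ell-1)\le4(N-1)$ gives $N=n-1$.

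Let $z$ be the number of lists of $P$ containing $0$. Define the \emph{slack} $s$ of $P$ as the sum, over $a\in C^\pm\setminus\{0\}$, of two minus the number of lists of $P$ containing $a$. All terms are nonnegative, and
$$s=4|C\setminus\{0\}|-5\ell+z=\begin{cases}1&\text{if }0\notin C,\\ z-3&\text{if }0\in C\text{ and }n=5k,\\ z-5&\text{if }0\in C\text{ and }n=5k-3.\end{cases}$$
So every $5$-part has slack at most $2$, and $z\ge3$ if $0\in C$.

For $D\subseteq C$, let $U(D)$ be the set of vertices $v$ with $\abs(L(v))\subseteq D$. As $N=n-1$, Lemma \ref{basic}(c) gives $|U(D)|\le|D|$ for $D\ne C$. Call $D$ \emph{tight} if $\emptyset\ne D\ne C$ and $|U(D)|=|D|$. Call $x,y\in P$ \emph{linked} if $m_{xy}>0$.

For linked $x,y$, partition $V$ into $\{x,y\}$ and one-vertex classes. There are $N$ classes, so the set $D'$ of values of a deficient subfamily is not $C$. Since $|U(D')|\le|D'|$, it follows that $D'$ is tight, $\abs(L_{xy})\subseteq D'$ and $x,y\notin U(D')$. We call such a set $D'$ a \emph{barrier} for $xy$.

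\medskip
\noindent\textbf{Fact 1.} \emph{If $D$ is tight, then $U(D)$ meets $P$, and does so in at least two vertices if $n=5k$.}

Let $j$ be the largest number of vertices of $U(D)$ in a part other than $P$, with $j=0$ if $k=1$. Then $|U(D)\cap P|\ge|D|-j(k-1)$. If $j\le1$, the fact follows from $|D|\ge\ell/2$. If $j\ge2$, it follows from (\ref{jset}).

\medskip
\noindent\textbf{Fact 2.} \emph{Let $D$ be a minimal tight set, let $x\in U(D)\cap P$ be linked to $y$, and let $D'$ be a barrier for $xy$. Then $U(D)\cup U(D')=V$. In particular, $y\in U(D)$.}

The set $D\cap D'$ contains $\abs(L_{xy})$, and it differs from $D$ because $x\notin U(D')$. So it is nonempty and not tight, and $|U(D)\cap U(D')|<|D\cap D'|$. Hence $|U(D)\cup U(D')|>|D\cup D'|$. This forces $D\cup D'=C$ and $U(D)\cup U(D')=V$.
\medskip

If $n=5k-3$, then $s=0$, so every vertex of $P$ is linked to another. Thus in all cases $|U(D)\cap P|\ge2$ for every minimal tight set $D$.

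Next we find linked vertices $x,y$ and a barrier $D'$ for $xy$ with $P\setminus\{x,y\}\subseteq U(D')$. Suppose first that $U(D)\cap P=\{x,y\}$ for some minimal tight $D$. By Fact 2, neither $x$ nor $y$ is linked to a third vertex. They are linked to each other, as otherwise $s\ge2(\ell-1)>2$. By Fact 2, any barrier for $xy$ has the required property. If there is no such $D$, take any linked pair $x,y$; one exists because $s\le2$. A barrier for $xy$ contains a minimal tight set $D$, and $U(D)$ contains three vertices of $P$, none of which is $x$ or $y$.

Let $c\in C\setminus D'$. Within $P$, the value $c$ occurs only at $x$ and $y$, so $c\ne0$. As $c\notin\abs(L_{xy})$, the colors $c$ and $-c$ contribute at least $2$ to $s$. Therefore $s=2$, $n=5k$, $z=5$ and $D'=C\setminus\{c\}$. Each of $c$ and $-c$ is in one list of $P$, and every other color of $C^\pm\setminus\{0\}$ is in two. Moreover $|U(D')|=n-2$, so $c$ occurs only at $x$ and $y$ in all of $\Sigma$. If $k\ge2$, another $5$-part then has slack at least $4$, which is impossible.

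So $k=1$, $\ell=3$ and $N=4$. Up to symmetry, $L(x)=\{0,a,c\}$ and $L(y)=\{0,a,-c\}$. The other three lists are $\{0,e,-e\}$, $\{0,e,-a\}$ and $\{0,-e,-a\}$, where $e$ is the fourth value. Coloring the five vertices in this order with $c,0,e,e,-a$ gives an $L$-coloring, a contradiction.
\end{proof}

\subsection{Merging pairs when $n\ge2k+2$}
Let $k_i$ be the number of $i$-parts, and put $\rho=k_3+k_4\ge1$. Our hypothesis reads $3\ell\ge4k_1+6k_2+8k_3+10k_4-3$. As $\rho\ge1$, it follows that
\begin{equation}\label{ell}
\ell\ge k_1+2k_2+2k_3+3k_4=k+k_2+k_3+2k_4.
\end{equation}
Adding $3\ell\ge2n+2k-3$ and $\ell\ge2k+1$ gives $2\ell\ge n+2k-1\ge3k+3k_4-1$. So $\omega=\ell-k-k_4+1$ satisfies
\begin{equation}\label{omega}
\omega\ge\rho,\qquad2\omega\ge k+k_4.
\end{equation}

Call every pair in a $3$-part \emph{good}. As in \cite{NWWZ}, a pair $uv$ in a $4$-part $\{u,v,x,y\}$ is \emph{good} if $m_{uv}\ge m_{xy}$. The \emph{weight} of a good pair $uv$ in a part $P$ is $\ell+m_{uv}+\zeta(P)$.

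We greedily choose parts $P_1,P_2,\dots$, a good pair in each, and values $c_1,c_2,\dots$. At step $j$, a good pair $uv$ is \emph{available} if its part has not been chosen and $\abs(L_{uv})\not\subseteq\{c_1,\dots,c_{j-1}\}$. Choose an available pair of maximum weight, breaking ties in favor of a part $P$ with $|\val(P)|$ minimum. Let $P_j$ be its part, $w_j$ its weight, and $c_j$ a new value in its list. Suppose that the process ends after $r$ steps. Then $w_1\ge\dots\ge w_r$.

Call $t\in\{0,\dots,r\}$ \emph{admissible} if $t=0$, or $w_t\ge2(k+t)-1$, or
$$k_4=0,\qquad w_t\ge2(k+t)-3\qquad\text{and}\qquad w_1\ge2(k+t)-1.$$
Let $t$ be the largest admissible integer, and call $P_1,\dots,P_t$ the \emph{merged} parts. We partition $V$ as follows. The chosen pair of each merged part is a class, called a \emph{first pair}. In a merged $4$-part, the other two vertices $x,y$ form a class, called a \emph{second pair}, if $m_{xy}\ge2\omega$. All remaining classes are single vertices.

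By Lemma \ref{twice}(a), the list of a pair is disjoint from the lists of the other classes in its part. Together with (\ref{ie}), (\ref{jset}) and (\ref{omega}), this gives the following.
\begin{itemize}
\item[(i)] The first pair of $P_j$ and a one-vertex class of $P_j$ have at least $w_j/2$ values together.
\item[(ii)] Any other two classes of a merged part have at least $k+k_4$ values together, and the part is then a $4$-part. Indeed, two pairs have at least $2\omega$ values, and two single vertices have $h\ge2\ell-2\omega+1=2(k+k_4)-1$.
\item[(iii)] Three classes of a merged $4$-part have at least $\ell$ values together, since $h\ge2\ell-m_{xy}+m_{uv}\ge2\ell$. So do the four vertices of any $4$-part.
\end{itemize}

Let $S$ be a deficient subfamily of this partition, and put $d=|\val(S)|<|S|$.
\begin{lem}\label{dk}
$d>k$.
\end{lem}
\begin{proof}
If $S$ contains a one-vertex class, then $d\ge\ell/2>k$. So suppose that $S$ consists of pairs. The first pairs have the distinct values $c_j$, so $S$ contains a second pair, and $d\ge\omega\ge\rho$. Then $|S|>\rho$, so $S$ contains both pairs of some part. Now $d\ge2\omega\ge2\rho\ge|S|$, a contradiction.
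\end{proof}

\begin{lem}\label{nothree}
No unmerged part has three vertices in $S$.
\end{lem}
\begin{proof}
Suppose that $T\subseteq S$ consists of three vertices of an unmerged part $P$. Then $t<\rho$. There are at most $n-t$ classes, so $d\le n-t-1$ and
\begin{equation}\label{gap}
3\ell-2d\ge2(k+t)-1.
\end{equation}
Replace each pair in $T$ that is not good by its complement in $P$. This gives three good pairs with disjoint lists. By (\ref{ie}), each of these lists has size at least $2\ell-2d$, and their total size $M$ satisfies
\begin{equation}\label{M}
M\ge3\ell-2d-\zeta(T)\ge2(k+t)-1-\zeta(T).
\end{equation}
If $k=1$, then $n=4$, and $0\notin C$ by Lemma \ref{twice}(b). So $M>2t$ in all cases.

The pairs that are unavailable at step $t+1$ contribute at most $2t$ to $M$. Hence one of our three pairs is available, and $w_{t+1}\ge3\ell-2d\ge2(k+t+1)-3$ by (\ref{gap}). As $t+1$ is not admissible, $w_{t+1}\le2(k+t)$. This gives $2d\ge3\ell-2(k+t)\ge2n-2t-3$, so $d=n-t-1$. Therefore $S$ contains all classes, and there is no second pair.

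\medskip
\noindent\emph{Case} 1. $k_4>0$.

By (iii), $\ell\le d=n-t-1$. So $3\ell\ge2n+2k-3$ yields $\ell\ge2(k+t)-1$. But every pair available at step $t+1$ has weight at most $2(k+t)$. Hence $\ell=2(k+t)-1$, $\zeta(P)=0$, and each available pair has a list of size one. Since $\ell\ge2k+1$, we have $t\ge1$ and so $k\ge2$. As $P\subseteq S$, we may choose $T$ with $\zeta(T)=0$. Then (\ref{M}) gives $M\ge2t+3$. However, $M=3$ if all three pairs are available, and $M\le2t+2$ otherwise. This is a contradiction.

\medskip
\noindent\emph{Case} 2. $k_4=0$.

Now $P=T$. Since $t+1$ is not admissible, $w_1\le2(k+t)$. So every pair in a $3$-part has weight at most $2(k+t)$; for a pair with an empty list this holds because $w_1\ge\ell+1$. Adding the three weights in a $3$-part $T'$ and using (\ref{ie}), we get
\begin{equation}\label{sum}
6(k+t)\ge6\ell-2|\val(T')|+2\zeta(T').
\end{equation}
For $T'=T$ we have $|\val(T)|\le n-t-1$, so (\ref{sum}) gives $2(t+1)\ge n-k=k_2+2k_3$. As $t<k_3$, equality holds throughout. Writing $K=k+k_3$, we obtain
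$$k_2=0,\qquad t=k_3-1,\qquad3\ell=4K-3,\qquad|\val(T)|=K.$$
Now (\ref{sum}) shows that every $3$-part has at least $K$ values. If it has exactly $K$, then each of its pairs has weight $2K-2$ and a list of size $2K/3-1$. A pair of $T$, of the maximum weight $2K-2$, was available at each of the first $t$ steps. By the rule for ties, all of $P_1,\dots,P_t$ have exactly $K$ values. So this is true of every $3$-part. Moreover, $n\ge2k+2$ gives $k_3\ge2$, and $3$ divides $K$. Hence $K\ge6$, and the list of every pair in a $3$-part has at least two values.

We form a new partition, splitting every $3$-part into a pair and a vertex. The two classes of a $3$-part then have at least $K-1$ values. Split one $3$-part arbitrarily. Split a second so that the four classes obtained have at least $K$ values; this is possible because the second part has $K$ values. Give these two pairs distinct values from their lists. In each further $3$-part the pair lists contain $2K-3>2(k_3-1)$ colors in total, so we can choose a pair with a new value.

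A deficient subfamily of the new partition must contain a one-vertex class, so it has more than $k$ values. Hence it contains both classes of some $3$-part and has at least $K-1$ values. It therefore consists of all $K$ classes. But these have at least $K$ values, a contradiction.
\end{proof}

By Lemma \ref{nothree} and (\ref{ell}), $|S|\le k_1+2k_2+2k_3+3k_4\le\ell$, so $d<\ell$. By Lemma \ref{basic}(a) and (iii), $S$ has at most one class in each $2$-part and at most two in every part. Let $e$ be the number of parts with two classes in $S$. Then
\begin{equation}\label{de}
k<d\le k+e-1,\qquad e\le\rho.
\end{equation}
\begin{lem}\label{notwo}
No unmerged part has two vertices in $S$.
\end{lem}
\begin{proof}
Suppose otherwise, and put $\mu=\ell-d>0$. By (\ref{ie}), the part in question contains a good pair $uv$ with $m_{uv}\ge2\mu$. By (\ref{de}) and $n\ge k+2\rho$, the weight of $uv$ is at least
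$$3\ell-2d\ge2n-2\rho-1\ge2(k+\rho)-1>2d.$$
The list of $uv$ has at least $\mu$ values. If $t<\mu$, then $uv$ is available at step $t+1\le\rho$, and so $t+1$ is admissible, which is false. Hence $t\ge\mu$. The pair $uv$ is available at each of the first $\mu$ steps, so $w_1,\dots,w_\mu>2d$.

At least $\mu-k_4$ of $P_1,\dots,P_\mu$ are $3$-parts, and by (i) none of these has two classes in $S$. So $e\le\rho-\mu+k_4$. Now (\ref{de}) gives $\ell<k+k_3+2k_4$, contrary to (\ref{ell}).
\end{proof}

Thus the $e$ parts with two classes in $S$ are merged, and $1\le e\le t$. If all of them are as in (ii), then $d\ge k+k_4\ge k+e$, contrary to (\ref{de}). So (i) applies to one of them, and $w_t\le2d\le2(k+e-1)$. Since $t$ is admissible, it follows that $k_4=0$, $e=t$ and $w_1\ge2(k+t)-1$. But then both classes of $P_1$ are in $S$, and (i) gives $d\ge k+t$. This contradicts (\ref{de}), and Theorem \ref{equmain} is proved. \qed

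\section{Discussion}
We first show that Corollary \ref{conj} is best possible for every $\chi\ge2$. The example for even $\chi$ is a signed form of one in \cite{EOOS}. For $\chi=2$ it is the negative $K_4$ of \cite{WQ}.
\begin{prop}
For every $r\ge2$ there is a signed graph $\Sigma$ on $r+2$ vertices with $\chi(\Sigma)=r<\chi_l(\Sigma)$.
\end{prop}
\begin{proof}
For $r=2k$, take the complete expansion with one $4$-part and $k-1$ parts of size two. Every part needs a nonzero value of its own, so $\chi(\Sigma)=2k$. Let $A$ and $B$ be disjoint sets of $k$ positive integers. Give each $2$-part the lists $A^\pm$ and $B^\pm$. Give the $4$-part the lists $\varepsilon A\cup\varepsilon'B$ for $\varepsilon,\varepsilon'\in\{+1,-1\}$. The $2$-parts leave only one value of $A$ and one of $B$. The $4$-part can use each of them with only one sign, so one of its vertices cannot be colored.

For $r=2k-1\ge3$, take the complete expansion with one $3$-part $I$ and $k-1$ parts of size two, and delete the edges inside $I$. Then $I$ can be colored with $0$, and different parts need different values, so $\chi(\Sigma)=2k-1$. Let $A=\{1,\dots,2k-1\}$, and give each $2$-part the lists $A$ and $-A$. Split $A$ into sets $A_1,A_2,A_3$ of size at most $k-1$, and give $I$ the lists $(A\setminus A_i)^\pm$. Every part needs two values, but only $2k-1$ are present.
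\end{proof}
The situation differs from that of ordinary graphs. There, Zhu and Zhu \cite{ZZ} proved that for odd $k$ every $k$-chromatic graph on $2k+2$ vertices is still chromatic-choosable.

The next construction adapts those of Kierstead \cite{Kie} and Ohba \cite{Ohba2004}.
\begin{prop}\label{sharp}
If $k<n\le3k$ and $n-k$ is even, then some signed graph $\Sigma$ with $n$ vertices and $\chi^*(\Sigma)=2k$ attains equality in Theorem \ref{main}.
\end{prop}
\begin{proof}
Take the complete expansion with $(n-k)/2$ parts of size three and $(3k-n)/2$ singletons, and put $N=(n+k)/2-1$. Split $M_{2N}$ into three sets of size at most $\lceil2N/3\rceil$. Use their complements as the lists of each $3$-part, and give the singletons the list $M_{2N}$. Each $3$-part needs two values, so a coloring would need $N+1$ values. Hence $\chi_l(\Sigma)\ge\lfloor4N/3\rfloor+1=\lceil(2n+2k-3)/3\rceil$. Since also $\chi_l(\Sigma)\ge\chi(\Sigma)$, equality holds in Theorem \ref{main}.
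\end{proof}
If $n-k$ is odd and $k+1<n<3k$, adding an isolated vertex to the example on $n-1$ vertices shows that Theorem \ref{main} is within one of the truth. We have not determined the exact maximum in this case. Also, the examples of Proposition \ref{sharp} have odd chromatic number unless $n=3k$, so a better bound may hold when $\chi(\Sigma)$ is prescribed to be even.
\begin{prob}
For $r+3\le n\le3\lceil r/2\rceil$, determine the maximum of $\chi_l(\Sigma)$ over signed graphs with $n$ vertices and $\chi(\Sigma)=r$, when $r$ is even or $n-\lceil r/2\rceil$ is odd.
\end{prob}

\end{document}
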